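\documentclass[aps,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Deflection angle in the strong deflection limit for time-dependent spacetimes:\\
Matter distributions and a sharp half-orbit threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a static, spherically symmetric lens, the coefficient $\bar a$ of the logarithmic divergence of the deflection angle is fixed by the energy density $\rho$ and the tangential pressure $\Pi$ on the photon sphere, and the null energy condition implies $\bar a\ge1$. We remove the assumption of staticity. For an unstable photon sphere with evolving areal radius $R$, we establish the logarithmic law and obtain the exact formula
\begin{align*}
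\frac{1}{\bar a^2}=\min_{w>0}\av{w^{-2}}\av{\left[1-8\pi R^2(\rho+\Pi)\right]w^2-w'^2+2(w'+Hw)^2},
\end{align*}
where the prime and the brackets denote the derivative and the average with respect to the orbital angle, and $H=R'/R$. If $R$ is periodic and a photon completes at most half an orbit per period, the Blaschke--Santal\'o inequality gives $\bar a^{-2}\le1-8\pi\langle R^2\rangle\langle\rho+\Pi\rangle$. The averaged null energy condition then implies $\bar a\ge1$ at any amplitude, with equality only for circles and centered ellipses. This threshold is sharp: for every longer period, we construct an asymptotically flat black hole that obeys the dominant energy condition and has $\bar a<1$. Without periodicity, the null energy condition implies $\bar a^{-2}\le1+2\langle H^2\rangle$, and the constant $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Horizon-scale imaging~\cite{EHT} has made the light that winds around a compact object a target of observation. Such light forms a sequence of exponentially narrowing rings~\cite{Johnson}, because the deflection angle $\alpha$ diverges when the impact parameter $b$ approaches a critical value $b_{\rm c}$~\cite{Darwin,Bozza,Tsukamoto}:
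\begin{align}
\alpha\simeq-\bar a\log\left(\frac{b}{b_{\rm c}}-1\right)+\bar b .
\label{eq:SDL}
\end{align}
The demagnification exponent of the rings per half orbit is $\gamma=\pi/\bar a$.

For static, spherically symmetric spacetimes, Igata~\cite{Igata} showed that
\begin{align}
\frac{1}{\bar a^2}=1-8\pi R^2(\rho+\Pi),
\label{eq:static}
\end{align}
where the areal radius $R$, the energy density $\rho$, and the tangential pressure $\Pi$ are evaluated on the photon sphere. This approach has since been extended to static and stationary axisymmetric spacetimes~\cite{IgataStatic,IgataStationary}, massive particles~\cite{IgataTakamori}, and degenerate photon spheres~\cite{IST}. By Eq.~\eqref{eq:static}, the null energy condition (NEC) implies $\bar a\ge1$, or $\gamma\le\pi$. Bounds of this type were studied in Refs.~\cite{Gallo,Anagha}, and Ref.~\cite{Walia} proposed $\gamma\le\pi$ as an observational test of the NEC in static spacetimes. All of these results rely on a stationary metric.

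Accreting black holes and objects surrounded by oscillating fields are not stationary. Their photon spheres~\cite{Claudel} and shadows have been examined mainly in Vaidya models~\cite{Mishra,Solanki,Koga}, where the link to ringdown has also been explored~\cite{Capuano,Yoo}. Pointwise stability criteria are available~\cite{KogaHarada,Diaz}, but, as noted in Ref.~\cite{Diaz}, the separation of rays over a finite interval requires solving the full deviation equation. Two questions therefore remain. First, what replaces Eq.~\eqref{eq:static} when the photon sphere evolves? Second, do energy conditions still imply $\bar a\ge1$?

We answer both questions for spherically symmetric spacetimes. We show that $\bar a$ is determined by the histories of $R$ and $\rho+\Pi$ along the photon sphere, through the variational formula~\eqref{eq:main}. For a photon sphere that oscillates with period $T$, measured in orbital angle, the answer to the second question changes at $T=\pi$. For $T\le\pi$, the bound $\bar a\ge1$ holds at any amplitude and needs only the averaged NEC. For every $T>\pi$, it fails even under the dominant energy condition (DEC). We also obtain a sharp bound that needs no periodicity.

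The plan of the paper is the following. In Sec.~\ref{sec:2}, we describe photon motion and define unstable photon spheres without a Killing time. In Sec.~\ref{sec:3}, we derive the logarithmic law. In Sec.~\ref{sec:4}, we express $\bar a$ through the Einstein tensor. In Sec.~\ref{sec:5}, we pass to matter variables and prove the bounds. In Sec.~\ref{sec:6}, we show that they are sharp. Section~\ref{sec:7} contains a summary and discussion. We set $G=c=1$.

\section{Photon dynamics and photon spheres in time-dependent, spherically symmetric spacetimes}
\label{sec:2}

Away from the center, any smooth spherically symmetric metric can be written as
\begin{align}
\dd s^2=R^2\left(q+\dd\Omega^2\right),
\label{eq:metric}
\end{align}
where $q$ is a two-dimensional Lorentzian metric and $R>0$ is the areal radius. Light rays are conformally invariant, and $q+\dd\Omega^2$ is a product metric. Hence a nonradial ray projects to a timelike geodesic of $q$, and the proper time of this geodesic equals the angle $\varphi$ swept in the orbital plane.

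By a photon sphere we mean the hypersurface $\Gamma\times S^2$, where $\Gamma$ is a complete timelike geodesic of $q$. It is a photon surface in the sense of Ref.~\cite{Claudel}, and its generators orbit forever. In Fermi coordinates around $\Gamma$,
\begin{align}
q=-N(\tau,x)^2\dd\tau^2+\dd x^2,\qquad N(\tau,0)=1,\qquad N_x(\tau,0)=0,
\label{eq:Fermi}
\end{align}
where subscripts $\tau$ and $x$ denote partial derivatives. On $\Gamma$ we have $\tau=\varphi$, and a prime denotes $\dd/\dd\varphi$ along $\Gamma$. Since rays are traced back from the observer, we let $\varphi$ increase toward the past. We define
\begin{align}
K=-\frac{N_{xx}}{N},\qquad H=\frac{R'}{R},\qquad
\av{F}=\lim_{\varphi_1\to\infty}\frac{1}{\varphi_1}\int_0^{\varphi_1}F\,\dd\varphi .
\end{align}
Here $K$ is the Gaussian curvature of $q$, and $H$ is the expansion rate of the photon sphere per radian. We assume that $H$ is bounded and that $N$ has bounded derivatives up to third order in a tube $|x|\le x_0$. The radius $R$ need not be bounded. Every average that we write is assumed to exist, which is automatic for periodic quantities.

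With a dot for $\dd/\dd\tau$, a nearby ray obeys
\begin{align}
\ddot x=-NN_x+\frac{N_\tau}{N}\dot x+\frac{2N_x}{N}\dot x^2,\qquad
\dot\varphi=\sqrt{N^2-\dot x^2}.
\label{eq:ray}
\end{align}
The linearization about $\Gamma$ is the Jacobi equation
\begin{align}
X''=KX .
\label{eq:Jacobi}
\end{align}
We call the photon sphere unstable if, for some $c_0>0$ and all compactly supported $y$,
\begin{align}
\int\left(y'^2+Ky^2\right)\dd\varphi\ge c_0\int y^2\,\dd\varphi .
\label{eq:unstable}
\end{align}
In a static spacetime this is the usual condition $K>0$. In general it allows $K$ to change sign, but it excludes radial conjugate points.

Under condition~\eqref{eq:unstable}, Sturm--Liouville theory provides positive solutions $X_\pm$ of Eq.~\eqref{eq:Jacobi} that decay as $\varphi\to\mp\infty$, each unique up to a factor. We normalize their Wronskian to $X_+'X_--X_+X_-'=2$ and put $f=\sqrt{X_+X_-}$. With a suitable choice of the remaining constant,
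\begin{align}
X_\pm=fe^{\pm\sigma},\qquad \sigma(\varphi)=\int_0^\varphi\frac{\dd\varphi}{f^2},\qquad
K=\frac{f''}{f}+\frac{1}{f^4}.
\label{eq:f}
\end{align}
This is the Ermakov--Pinney representation~\cite{Pinney}.

The functions $f$, $1/f$, and $f'$ are bounded. Indeed, $f^2/2$ is the diagonal of the Green function of $-\dd^2/\dd\varphi^2+K$. Thus $2/f(\varphi_0)^2$ is the minimum of the left-hand side of Eq.~\eqref{eq:unstable} subject to $y(\varphi_0)=1$. This quadratic form is equivalent to the squared $H^1$ norm, so the minimum lies between two positive constants. Furthermore, $p_\pm=f'/f\pm f^{-2}$ solve $p'=K-p^2$ on the whole line. They must satisfy $p_\pm^2\le\sup|K|$, since otherwise they would blow up in one direction. Finally, if $K$ is periodic, uniqueness shows that $f$ has the same period.

\section{Derivation of the deflection angle in the strong deflection limit}
\label{sec:3}

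Consider the rays received at a fixed observation event, labeled by the impact parameter $b$ measured there. Let $\Phi(b)$ be the angle swept between the source and the observer, and let $\alpha=\Phi-\pi$. We make three assumptions, which express that $\Gamma$ produces the edge of the shadow.
\begin{itemize}
\item[(i)] The ray $b=b_{\rm c}$ converges to $\Gamma$, i.e., $(x,\dot x)\to0$ as $\tau\to\infty$.
\item[(ii)] The variation $\partial(x,\dot x)/\partial b$ along this ray is unbounded. In other words, the received rays cross the family of converging rays transversally.
\item[(iii)] The rays on one side of $b_{\rm c}$ reach the source. The angle that they sweep after receding to any given small distance from $\Gamma$ stays bounded as $b\to b_{\rm c}$.
\end{itemize}
We put $\epsilon=|b/b_{\rm c}-1|$ on that side. Below, $C$ denotes constants independent of $\epsilon$ and $\sigma$.

\subsection{General time dependence}

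We use $\sigma(\tau)$ as the independent variable and write $x=fy$ and $\zeta_\pm=(y\pm\dd y/\dd\sigma)/2$. By Eq.~\eqref{eq:f}, the first of Eqs.~\eqref{eq:ray} becomes
\begin{align}
\frac{\dd\zeta}{\dd\sigma}=A\zeta+\mathcal G(\sigma,\zeta),\qquad A=\mathrm{diag}(1,-1),
\label{eq:zeta}
\end{align}
for $\zeta=(\zeta_+,\zeta_-)$. The function $\mathcal G$ and its first $\zeta$-derivatives vanish at $\zeta=0$, and its second $\zeta$-derivatives are uniformly bounded near $\zeta=0$. We choose the origin of $\tau$ so that the critical ray $\zeta_{\rm c}$ is small for all $\sigma\ge0$.

We first show that $\zeta_{\rm c}$ is integrable. Along it, $Q=\zeta_-^2-\zeta_+^2$ satisfies $\dd Q/\dd\sigma\le-|\zeta_{\rm c}|^2\le-Q$ and tends to zero. Therefore
\begin{align}
\int_\sigma^\infty|\zeta_{\rm c}|^2\,\dd\sigma\le Q(\sigma)\le Ce^{-\sigma}.
\end{align}
The Cauchy--Schwarz inequality on unit intervals gives $\int_0^\infty|\zeta_{\rm c}|\,\dd\sigma<\infty$.

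The variation $Y=\partial\zeta/\partial\epsilon|_{\epsilon=0}$ solves $\dd Y/\dd\sigma=(A+B)Y$, where $\|B\|\le C|\zeta_{\rm c}|$ is integrable. By Gronwall's inequality, the propagator of this system from $\sigma_1$ to $\sigma\ge\sigma_1$ has norm at most $Ce^{\sigma-\sigma_1}$. By Levinson's theorem~\cite{CL}, the system has a basis of solutions $e^{\pm\sigma}[e_\pm+o(1)]$, where $e_\pm$ are the eigenvectors of $A$. Assumption (ii) thus gives
\begin{align}
Y=e^\sigma\left[c\,e_++o(1)\right],\qquad c\neq0 .
\label{eq:Y}
\end{align}

The difference $\Delta=\zeta-\zeta_{\rm c}$ obeys the same linear system with a source of order $|\Delta|^2$, and $\Delta(0)=\epsilon Y(0)+O(\epsilon^2)$. Let $|Y|\le C_0e^\sigma$. As long as $|\Delta|\le2C_0\epsilon e^\sigma$, variation of constants yields
\begin{align}
|\zeta-\zeta_{\rm c}-\epsilon Y|\le C_1\epsilon^2e^{2\sigma}.
\label{eq:estimate}
\end{align}
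For small $\delta<C_0/C_1$, this improves the assumed bound on $|\Delta|$ whenever $\epsilon e^\sigma\le\delta$. By continuity, Eq.~\eqref{eq:estimate} holds throughout that range.

At $\epsilon e^\sigma=\delta$, we have $x=f[c\delta+O(\delta^2)+o(1)]$. Hence, for small $\delta$, the ray has by then receded to the distance $x_1=|c|\delta\inf f/2$. Since $|\Delta|\le2C_0\epsilon e^\sigma$, it cannot do so before $\epsilon e^\sigma$ exceeds a fixed positive constant. The departure therefore occurs at $\sigma=-\log\epsilon+O(1)$. Up to that time, $\dot\varphi=1+O(|\zeta|^2)$ and $\int|\zeta|^2\dd\tau=O(1)$, so $\varphi-\tau$ is bounded. Assumption (iii) now gives
\begin{align}
\int_0^{\Phi}\frac{\dd\varphi}{f^2}=-\log\epsilon+O(1).
\label{eq:law}
\end{align}
Consequently,
\begin{align}
\alpha=-\bar a\,[1+o(1)]\log\epsilon,\qquad \frac{1}{\bar a}=\av{f^{-2}} .
\label{eq:abar}
\end{align}
Thus $1/\bar a$ is the Lyapunov exponent per radian. The offsets $\epsilon_n$ of rays that complete $n$ half orbits satisfy $n^{-1}\log\epsilon_n\to-\pi/\bar a$.

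\subsection{Periodic time dependence}

If $K$ is periodic, then $\sigma(\varphi)-\varphi/\bar a$ is bounded, and Eq.~\eqref{eq:law} gives $\alpha=-\bar a\log\epsilon+O(1)$. We can identify the remainder when the whole configuration is invariant under $\tau\to\tau+T$ and the angle in (iii) depends continuously on the state of the departing ray. In this case Eq.~\eqref{eq:zeta} has period $S=T/\bar a$.

Take $\epsilon=\hat\epsilon_ke^{-kS}$, where $k\to\infty$ through the integers and $\hat\epsilon_k\to\hat\epsilon>0$. By Eqs.~\eqref{eq:Y} and \eqref{eq:estimate}, the shifted solutions $\zeta(\sigma+kS)$ have subsequential limits $Z$ for $\hat\epsilon e^\sigma<\delta$. Each limit satisfies
\begin{align}
Z=c\,\hat\epsilon\,e^\sigma e_++O(e^{2\sigma})\qquad(\sigma\to-\infty).
\end{align}
The difference $D$ of two such solutions obeys $|D(\sigma)|\le Ce^{\sigma-\sigma_1}|D(\sigma_1)|$ by Gronwall's inequality. The right-hand side vanishes as $\sigma_1\to-\infty$, so the limit is unique.

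The integral $\int(\dot\varphi-1)\dd\tau$ over the passage near $\Gamma$ converges by dominated convergence, because $|\zeta|\le|\zeta_{\rm c}|+C\epsilon e^\sigma$. Hence $\Phi-kT$ tends to a continuous function $\Phi_\infty(\hat\epsilon)$, and relabeling $k$ shows that $\Phi_\infty(\hat\epsilon e^{-S})=\Phi_\infty(\hat\epsilon)+T$. Defining $\bar b(s)=\Phi_\infty(e^s)+\bar as-\pi$, we find
\begin{align}
\alpha=-\bar a\log\epsilon+\bar b(\log\epsilon)+o(1),\qquad \bar b(s+T/\bar a)=\bar b(s).
\label{eq:logperiodic}
\end{align}
The offset is therefore log-periodic. In a static spacetime $T$ is arbitrary, so $\bar b$ is constant and Eq.~\eqref{eq:SDL} is recovered.

\section{Formula for the strong field limit coefficient}
\label{sec:4}

We introduce $u=1/R$ and the orthonormal frame with $e_{(0)}=uN^{-1}\partial_\tau$ and $e_{(1)}=u\,\partial_x$, completed by two angular vectors. On $\Gamma$, this is the frame of observers who move radially with the photon sphere. The Ricci tensor of the metric~\eqref{eq:metric} is
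\begin{align}
\mathrm{Ric}=Kq+\dd\Omega^2+\frac{2\nabla\nabla u}{u}
+\left(\frac{\nabla^2u}{u}-\frac{3|\nabla u|^2}{u^2}\right)(q+\dd\Omega^2),
\end{align}
where $\nabla$ refers to $q$. The tetrad components of the Einstein tensor follow:
\begin{align}
R^2G_{(0)(0)}&=1+\frac{2u_{xx}}{u}-\frac{3|\nabla u|^2}{u^2},
\label{eq:G00}\\
R^2G_{(1)(1)}&=-1+\frac{2u_{00}}{u}+\frac{3|\nabla u|^2}{u^2},
\label{eq:G11}\\
R^2G_{(0)(1)}&=\frac{2}{u}\,\partial_x\!\left(\frac{u_\tau}{N}\right),
\label{eq:G01}\\
\kappa\equiv R^2\left(G_{(0)(0)}+G_{(2)(2)}\right)&=1+\frac{N_{xx}}{N}+\frac{2u_{00}}{u},
\label{eq:kappa}
\end{align}
with $u_{00}=N^{-1}\partial_\tau(u_\tau/N)-N_xu_x/N$ and $|\nabla u|^2=u_x^2-u_\tau^2/N^2$.

On $\Gamma$, we have $u_{00}=u''$, so that
\begin{align}
K=1-\kappa+\frac{2u''}{u}=1-\kappa+2H^2-2H' .
\label{eq:K}
\end{align}
The radial instability is thus controlled by the two scalars $R$ and $\kappa$ on the photon sphere. Equation~\eqref{eq:K} is a spherically symmetric form of the deviation equation on a photon surface~\cite{KogaHarada}.

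To extract $\bar a$, let $w$ be a positive $C^1$ function for which $w$, $1/w$, and $w'$ are bounded. The last of Eqs.~\eqref{eq:f} gives the identity
\begin{align}
w'^2+Kw^2+\frac{1}{w^2}
=\frac{2}{f^2}+\left(\frac{f'w^2}{f}\right)'
+f^2\left[\left(\frac{w}{f}\right)'\right]^2+\left(\frac{w}{f^2}-\frac{1}{w}\right)^2 .
\label{eq:identity}
\end{align}
The total derivative has zero average, and the last two terms are nonnegative. Hence
\begin{align}
\av{w'^2+Kw^2}+\av{w^{-2}}\ge\frac{2}{\bar a},
\label{eq:sum}
\end{align}
with equality for $w=f$. Multiplying $w$ by a constant and minimizing over that constant, we obtain
\begin{align}
\av{w^{-2}}\av{w'^2+Kw^2}\ge\frac{1}{\bar a^2}.
\label{eq:product}
\end{align}
Both factors equal $1/\bar a$ for $w=f$. If $K$ and $w$ have a common period, Eq.~\eqref{eq:identity} also shows that equality requires $w\propto f$. The relation between the Lyapunov exponent and the diagonal Green function is due to Johnson and Moser~\cite{JM}. The case $w=1$ of Eq.~\eqref{eq:product} is an estimate of the type used by Freire and Ma\~n\'e~\cite{FM} for geodesic flows.

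We now insert Eq.~\eqref{eq:K}. Since $Hw^2$ is bounded, $-2H'w^2$ may be replaced by $4Hww'$ in the average. Completing the square gives
\begin{align}
\frac{1}{\bar a^2}=\min_{w>0}\av{w^{-2}}\av{(1-\kappa)w^2-w'^2+2(w'+Hw)^2}.
\label{eq:main}
\end{align}
This formula is exact, and it involves neither a choice of time coordinate nor a slow-evolution approximation. It does not use any field equation.

When $\kappa$ and $H$ are constant, as on a homothetic orbit of a self-similar spacetime, $f$ is constant and
\begin{align}
\frac{1}{\bar a^2}=1-\kappa+2H^2 .
\label{eq:selfsimilar}
\end{align}
For $H=0$, this is the formula of Ref.~\cite{Igata}.

\section{Matter fields and energy conditions in general relativity}
\label{sec:5}

The Einstein equations identify $G_{(0)(0)}$, $G_{(1)(1)}$, $G_{(2)(2)}$, and $G_{(0)(1)}$ with $8\pi$ times $\rho$, the radial pressure $P$, $\Pi$, and the energy flux $j$, respectively. Thus
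\begin{align}
\kappa=8\pi R^2(\rho+\Pi),
\end{align}
and Eq.~\eqref{eq:main} becomes the formula in the abstract. It shows that, for a given history of $R$, increasing $\rho+\Pi$ can never decrease $\bar a$.

A generator of the photon sphere with unit angular momentum has affine parameter $\dd\lambda=R^2\dd\varphi$. Its tangent $k^a$ satisfies $T_{ab}k^ak^b\,\dd\lambda=(\rho+\Pi)\,\dd\varphi$. The averaged NEC along the photon sphere is therefore the condition $\av{\rho+\Pi}\ge0$.

As a check, consider the Vaidya metric $-(1-2\mu v/r)\dd v^2+2\,\dd v\,\dd r+r^2\dd\Omega^2$ with $0<\mu<1/16$. Its self-similar photon sphere is $r=\xi v$, where $2\xi=1-\sqrt{1-12\mu}$~\cite{Solanki}. Along it, $3r^2\dd\varphi^2=(1-4\xi)\dd v^2$. With $G_{vv}=2\mu/r^2$ and $3\mu=\xi(1-\xi)$, we obtain
\begin{align}
H^2=\frac{3\xi^2}{1-4\xi},\qquad \kappa=\frac{2\xi(1-\xi)}{1-4\xi},\qquad
\frac{1}{\bar a^2}=1-2\xi=\sqrt{1-12\mu}.
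\end{align}
This agrees with the ratio of the Lyapunov exponent to the orbital frequency found from the conformally static metric~\cite{Capuano,Yoo}. The term $2H^2$ is essential here: the static expression $1-\kappa$ tends to $-\infty$ as $\mu\to1/16$, whereas $\bar a\to\sqrt2$.

\subsection{Bounds for periodic photon spheres}

We need the following inequality for a positive $C^1$ function $w$ of period $T$:
\begin{align}
\av{w^{-2}}\av{w^2-\frac{T^2}{\pi^2}w'^2}\le1 .
\label{eq:BS}
\end{align}
For $T=\pi$, it is an analytic form of the planar Blaschke--Santal\'o inequality. It is known (see Ref.~\cite{NiZhu}), as is its relation to Hill's equation (see Ref.~\cite{Tabachnikov}). We include a short proof because we need the equality case.

Normalize $\av{w^{-2}}=1$ and define
\begin{align}
z(\varphi)=w\exp\left(\frac{i\pi}{T}\int_0^\varphi\frac{\dd\varphi}{w^2}\right).
\end{align}
Then $z(\varphi+T)=-z(\varphi)$, so the Fourier series of $z$ contains only odd multiples of the frequency $\pi/T$. Parseval's identity gives $\av{|z'|^2}\ge(\pi/T)^2\av{|z|^2}$. Since $|z|^2=w^2$ and $\av{|z'|^2}=\av{w'^2}+(\pi/T)^2$, this is Eq.~\eqref{eq:BS}.

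For $T=\pi$, equality holds if and only if $z''=-z$. In that case $w^2=|z|^2$ is a positive definite quadratic form in $(\cos\varphi,\sin\varphi)$, and
\begin{align}
w''=-w+w^{-3}.
\label{eq:ellipse}
\end{align}
Conversely, every such quadratic form, normalized to $\av{w^{-2}}=1$, satisfies Eq.~\eqref{eq:ellipse}. This is seen by taking $z=\beta^{-1}\cos(\varphi-\varphi_0)+i\beta\sin(\varphi-\varphi_0)$ with constant $\beta>0$.

Now let $R$ have period $T$ along the photon sphere, and choose $w=1/R$ in Eq.~\eqref{eq:main}. The term $w'+Hw$ vanishes, and $\kappa w^2=8\pi(\rho+\Pi)$. Using Eq.~\eqref{eq:BS}, we find
\begin{align}
\frac{1}{\bar a^2}\le1-8\pi\av{R^2}\av{\rho+\Pi}
-\left(1-\frac{T^2}{\pi^2}\right)\av{R^2}\av{\frac{H^2}{R^2}} .
\label{eq:periodic}
\end{align}
In particular,
\begin{align}
T\le\pi\quad\text{and}\quad\av{\rho+\Pi}\ge0\qquad\Longrightarrow\qquad\bar a\ge1 .
\label{eq:bound}
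\end{align}
No restriction on the amplitude is needed, and $\rho+\Pi$ may be negative during part of the cycle. The condition $T\le\pi$ means that the photon sphere oscillates at no less than twice the mean orbital frequency.

We next determine when $\bar a=1$ occurs in Eq.~\eqref{eq:bound}, assuming that $\kappa$ also has period $T$. Equality forces $\av{\rho+\Pi}=0$, $f\propto u$, and equality in Eq.~\eqref{eq:BS} for $w=f$. If $T<\pi$, the last term of Eq.~\eqref{eq:periodic} also forces $R$ to be constant. Then $f$, $K$, and $\kappa$ are constant, so $\kappa=0$. If $T=\pi$, we have $\av{f^{-2}}=1$, so $f$ satisfies Eq.~\eqref{eq:ellipse}. Equation~\eqref{eq:f} gives $K=-1+2f^{-4}=1+2u''/u$, and again $\kappa=0$ by Eq.~\eqref{eq:K}. Conversely, if $\kappa=0$ and a multiple $w$ of $u$ satisfies Eq.~\eqref{eq:ellipse}, then $K=w''/w+w^{-4}$. Hence $f=w$ and $\bar a=1$.

Therefore, under the hypotheses of Eq.~\eqref{eq:bound}, $\bar a=1$ holds if and only if $\rho+\Pi$ vanishes identically on the photon sphere and
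\begin{align}
\frac{1}{R^2}=\frac{\cos^2(\varphi-\varphi_0)}{R_1^2}+\frac{\sin^2(\varphi-\varphi_0)}{R_2^2}
\label{eq:orbit}
\end{align}
for constants $R_1$, $R_2$, and $\varphi_0$. The orbit is a circle or an ellipse centered on the lens.

For a minimally coupled scalar field $\psi$ with any potential, $R^2(\rho+\Pi)=\psi'^2$. A static field thus gives $\bar a=1$, as explained in Ref.~\cite{Igata}. In contrast, any oscillation of $\psi$ on the photon sphere of a periodic solution with $T\le\pi$ gives $\bar a>1$.

\subsection{Bounds for arbitrary histories}

Let $R(\varphi)$ be arbitrary. Choose any positive $C^1$ reference function $R_*(\varphi)$ of period at most $\pi$, and put $H_*=R_*'/R_*$. Taking $w=1/R_*$ in Eq.~\eqref{eq:main} and using Eq.~\eqref{eq:BS}, we obtain
\begin{align}
\frac{1}{\bar a^2}\le1+\av{R_*^2}\av{\frac{2(H-H_*)^2-8\pi R^2(\rho+\Pi)}{R_*^2}} .
\label{eq:general}
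\end{align}
Under the NEC, only the departure of $R$ from a rapid periodic oscillation can push $\bar a$ below unity. In particular, $\bar a\ge1$ whenever $\av{(H-H_*)^2}=0$ for some $R_*$.

A constant $R_*$ gives
\begin{align}
\frac{1}{\bar a^2}\le1-8\pi\av{R^2(\rho+\Pi)}+2\av{H^2},
\label{eq:L2}
\end{align}
which is an equality in the case of Eq.~\eqref{eq:selfsimilar}. The NEC therefore implies
\begin{align}
\bar a\ge\frac{1}{\sqrt{1+2\av{H^2}}} .
\label{eq:NEC}
\end{align}

\section{Sharpness of the half-orbit threshold}
\label{sec:6}

\subsection{Black holes with a prescribed oscillation}

We first show that every sufficiently small periodic oscillation of $R$, with $\rho+\Pi=0$ on the photon sphere, occurs in an asymptotically flat black hole that obeys the DEC.

We use the following criterion. If $\rho+P>2|j|$, a radial boost diagonalizes the stress-energy tensor and preserves $\rho-P$ and $\Pi$. The rest-frame energy density is
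\begin{align}
\frac{\rho-P}{2}+\sqrt{\frac{(\rho+P)^2}{4}-j^2}\ \ge\ \rho-\frac{2j^2}{\rho+P}.
\end{align}
Hence the DEC holds wherever
\begin{align}
\rho>P,\qquad \rho+P>2|j|,\qquad \rho-|\Pi|\ge\frac{2j^2}{\rho+P}.
\label{eq:DEC}
\end{align}

Our starting point is the charged dilaton black hole~\cite{GM,GHS},
\begin{align}
\dd s^2=-\left(1-\frac{2M}{r}\right)\dd t^2+\left(1-\frac{2M}{r}\right)^{-1}\dd r^2+r(r-r_-)\dd\Omega^2,\qquad 0<r_-<2M .
\end{align}
Outside the horizon, its matter variables are $\rho=\rho_{\rm e}+\rho_{\rm s}$, $P=\rho_{\rm s}-\rho_{\rm e}$, and $\Pi=\rho_{\rm e}-\rho_{\rm s}$, where the electric and scalar energy densities $\rho_{\rm e}$ and $\rho_{\rm s}$ are positive. Thus $\rho>|P|$ and $\rho>|\Pi|$. The photon sphere condition $2r^2-(6M+r_-)r+4Mr_-=0$ has exactly one root with $r>2M$, and this root is simple.

We write the metric in the form~\eqref{eq:Fermi}, with functions $N_0(x)$, $u_0(x)$, and $\kappa_0(x)$, and with $x$ increasing outward. The function $N_0$ has a nondegenerate maximum at $x=0$, so $0<\kappa_0<1$ on some interval $|x|\le x_0$. Let $\chi(x)$ be a smooth cutoff supported in $|x|<x_0$ and equal to $1$ for $|x|\le x_0/2$.

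The first step is a static deformation that lowers $\rho+\Pi$ to zero on the photon sphere. Let $0\le\nu\le1$ be a smooth function supported in $[-1,1]$, with $\nu=1$ only at the origin and with a negative second derivative there. For small $h>0$, set $\tilde\kappa=\kappa_0(x)[1-\nu(x/h)]$ and solve
\begin{align}
\tilde N_{xx}-\frac{2u_{0x}}{u_0}\tilde N_x+(1-\tilde\kappa)\tilde N=0,\qquad \tilde N(0)=1,\qquad \tilde N_x(0)=0 .
\end{align}
By Eq.~\eqref{eq:kappa}, $N_0$ solves the same problem with $\kappa_0$ in place of $\tilde\kappa$. Since $\tilde\kappa-\kappa_0$ is $O(h)$ in $L^1$, the difference $\tilde N-N_0$ is $O(h)$ in $C^1$, and also in $C^2$ for $|x|\ge h$.

We replace $N_0$ by $N_1=N_0+\chi(\tilde N-N_0)$ and keep $u_0$. By Eqs.~\eqref{eq:G00} and \eqref{eq:G11}, $\rho$ is unchanged and $P$ changes by $O(h)$. The new function $\kappa_1$ equals $\tilde\kappa$ for $|x|\le x_0/2$ and $\kappa_0+O(h)$ elsewhere. Fixing a small $h$, we have on $|x|\le x_0$
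\begin{align}
\rho>|P|,\qquad \rho>\Pi,\qquad c_1x^2\le\kappa_1<1,\qquad \kappa_1(0)=\kappa_{1x}(0)=0,
\label{eq:background}
\end{align}
for some $c_1>0$. Because $\kappa_1<1$, every critical point of $N_1$ in this interval is a nondegenerate maximum. Hence $x=0$ remains the only one.

The second step introduces the oscillation. Let $U(\tau)$ be smooth and periodic, and let $d$ be the $C^4$ norm of $U-u_0(0)$. Define
\begin{align}
u=u_0+\chi\,[U-u_0(0)],\qquad N=N_1+\chi\left(n_2x^2+n_3x^3\right),
\end{align}
with
\begin{align}
n_2=-\frac{U''}{U},\qquad
n_3=\frac{u_{0x}(0)}{3}\left[\frac{1}{u_0(0)}-\frac{U+U''}{U^2}\right].
\end{align}
The curve $x=0$ is still a geodesic of $q$, and $R=1/U$ on it.

The last conditions in Eq.~\eqref{eq:background} mean that $N_{1xx}=-1$ and $N_{1xxx}=-2u_{0x}/u_0$ at $x=0$. Equation~\eqref{eq:kappa} then gives, at $x=0$,
\begin{align}
\kappa=2n_2+\frac{2U''}{U}=0,\qquad
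\kappa_x=6n_3-\frac{2u_{0x}}{u_0}+\frac{2u_{0x}(U+U'')}{U^2}=0 .
\end{align}
Equation~\eqref{eq:G01} gives $j=0$ there. It follows that $\kappa=\kappa_1+O(d\,x^2)$ and $j=O(d\,|x|)$ on $|x|\le x_0$, while $\rho$, $P$, and $\Pi$ change by $O(d)$. For small $d$, the sum $\rho+\Pi$ is thus bounded below by a fixed positive multiple of $x^2$, whereas $j^2=O(d^2x^2)$. All conditions in Eq.~\eqref{eq:DEC} hold. Outside $|x|<x_0$, the metric is that of the original black hole. The DEC therefore holds everywhere, and the horizon and the asymptotic region are unchanged.

It remains to verify the assumptions of Sec.~\ref{sec:3} for small $d$. The photon sphere is unstable because $K=1+2U''/U>0$. Since $N_x<0$ for $x>0$, the geodesic equation
\begin{align}
\frac{\dd^2x}{\dd\varphi^2}=-\frac{N_x}{N}\left[1+\left(\frac{\dd x}{\dd\varphi}\right)^2\right]
\end{align}
carries an outgoing ray from any fixed $x_1>0$ to the static region, and then to infinity, within a bounded angle. This proves (iii).

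For (i) and (ii), label the rays crossing $x=x_0$ by $(\tau,b)$. For $d=0$, those that converge to $\Gamma$ form a line of constant $b$. By the stable manifold theorem, they form a $C^1$-close curve for small $d$. The rays received at a given event in the outer static region form a graph $\tau(b)$ that does not depend on $d$. The two curves therefore intersect transversally.

Choosing $U$ as in Eq.~\eqref{eq:orbit} with small eccentricity, we see that the elliptical equality case of Eq.~\eqref{eq:bound} is realized by black holes that obey the DEC.

\subsection{Violation of the static bound for $T>\pi$}

We now take $U=u_0(0)(1+\eta\cos\omega\varphi)$, with $\omega=2\pi/T$ and small $\eta$. Since $\kappa=0$, Eq.~\eqref{eq:K} gives
\begin{align}
K=1-2\eta\,\omega^2\cos\omega\varphi+O(\eta^2),\qquad
\av{K}=1+2\av{H^2}=1+\eta^2\omega^2+O(\eta^4).
\end{align}
The periodic solution $p_+$ of $p'+p^2=K$ is analytic in $\eta$ by the implicit function theorem. Writing $p_+=1+\eta p_1+O(\eta^2)$, we find $p_1'+2p_1=-2\omega^2\cos\omega\varphi$. Hence $\av{p_1}=0$ and $\av{p_1^2}=2\omega^4/(4+\omega^2)$.

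Because $\av{p_+}=1/\bar a$ and $\av{p_+^2}=\av{K}$, the quantity $\bar a^{-2}$ equals $\av{K}$ minus the variance of $p_+$. Therefore
\begin{align}
\frac{1}{\bar a^2}=1+\eta^2\omega^2\,\frac{4-\omega^2}{4+\omega^2}+O(\eta^3).
\label{eq:violation}
\end{align}
The correction is positive precisely when $\omega<2$, i.e., $T>\pi$. For every such period, we thus have an asymptotically flat black hole that obeys the DEC and has $\bar a<1$.

Furthermore, the ratio $(\bar a^{-2}-1)/\av{H^2}$ tends to $2$ if we let $\eta\to0$ and then $\omega\to0$. The constant $2$ in Eq.~\eqref{eq:NEC} cannot be lowered, even within this class of black holes.

\subsection{Absence of a weaker local bound for $T>\pi$}

Finally, we show that for $T>\pi$ the DEC near the photon sphere implies no positive lower bound on $\bar a$ that depends on $T$ alone. Choose $\pi<\ell<T$ and a constant $K_0$ with
\begin{align}
-\frac{\pi^2}{\ell^2}<K_0<1-\frac{2\pi^2}{\ell^2}.
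\end{align}
This is possible because $\ell>\pi$. Let $W\ge0$ be smooth and $T$-periodic, vanishing exactly on one interval of length $\ell$ per period. Set $K=K_0+\Lambda W$.

As $\Lambda\to\infty$, the lowest periodic eigenvalue of $-\dd^2/\dd\varphi^2+K$ tends to $K_0+\pi^2/\ell^2>0$. Indeed, the lowest Dirichlet mode of the interval bounds it from above by this value. The normalized ground states are then bounded in $H^1$ and satisfy $\av{Wy^2}=O(1/\Lambda)$. Their limits are supported in the interval, which gives the opposite inequality. The lowest periodic eigenvalue is the bottom of the spectrum on the line, so condition~\eqref{eq:unstable} holds for all $\Lambda$ at or above some $\Lambda_0$.

The same Dirichlet mode shows that the lowest periodic eigenvalue $E$ of $-\dd^2/\dd\varphi^2+(K-1)/2$ is negative. Let $U>0$ be its eigenfunction, and define
\begin{align}
N=1-\tfrac12K(\tau)x^2,\qquad u=U(\tau)-B_1x+B_2x^2,
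\end{align}
with a constant $B_1>\max|U'|$, so that the spheres on $\Gamma$ are untrapped. On $\Gamma$, we find $j=0$ and $\kappa=-2E>0$. Increasing the constant $B_2$ makes $\rho$ arbitrarily large without changing $P$ or $\kappa$. The conditions~\eqref{eq:DEC} then hold strictly on $\Gamma$, and hence in a tube around it.

On the other hand, the equality case of Eq.~\eqref{eq:sum}, together with the positivity of the quadratic form at $\Lambda_0$, gives
\begin{align}
\frac{1}{\bar a}\ge\frac12\av{(\Lambda-\Lambda_0)Wf^2+f^{-2}}\ge\sqrt{\Lambda-\Lambda_0}\,\av{\sqrt W}.
\end{align}
Thus $\bar a\to0$ as $\Lambda\to\infty$. Among $T$-periodic unstable photon spheres that obey the DEC in a neighborhood, we conclude that
\begin{align}
\inf\bar a=\begin{cases}1, & T\le\pi,\\ 0, & T>\pi.\end{cases}
\end{align}
Here $\bar a$ is the local quantity defined by the second of Eqs.~\eqref{eq:abar}. We do not claim that these large-amplitude examples extend to asymptotically flat black holes.

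\section{Summary and discussion}
\label{sec:7}

We have extended the relation between strong deflection and local matter from static to time-dependent, spherically symmetric spacetimes. The deflection angle still diverges logarithmically, and its offset becomes log-periodic when the lens is periodic. The coefficient $\bar a$ is given exactly by Eq.~\eqref{eq:main}. It depends only on the areal radius and on $\rho+\Pi$ along the photon sphere, and it reduces to the result of Ref.~\cite{Igata} in the static case.

The bound $\bar a\ge1$ turns out to depend on the time scale of the lens. It follows from the averaged NEC when the photon sphere repeats itself within half an orbit. For slower oscillations, it fails even for black holes that obey the DEC. For a black hole close to Schwarzschild, half an orbit lasts about $3\sqrt3\pi M$. Consequently, a measurement of $\gamma>\pi$ does not by itself establish a violation of the NEC if the lens may vary on longer time scales. The inequality that remains valid is $\gamma\le\pi\sqrt{1+2\av{H^2}}$, or its refinement~\eqref{eq:general}.

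The same argument applies in $D\ge4$ dimensions. There, $K=D-3-\kappa+(D-2)u''/u$, and the second average in Eq.~\eqref{eq:main} becomes
\begin{align}
\av{(D-3)(w^2-w'^2)+(D-2)(w'+Hw)^2-\kappa w^2}.
\end{align}
Equation~\eqref{eq:BS} then gives $\bar a^{-2}\le D-3$ for $T\le\pi$ under the averaged NEC.

Our results have three limitations. First, $\bar a$ is an average over the past history of the photon sphere, so a finite number of rings samples only part of it. Second, condition~\eqref{eq:unstable} excludes orbits with radial conjugate points, such as stable orbits destabilized by parametric resonance. Third, the matter in Sec.~\ref{sec:6} is defined through the Einstein equations; it is conserved and obeys the DEC, but we have not derived it from a Lagrangian. It would be interesting to determine whether a specific field theory produces $\bar a<1$, and whether asymptotic flatness imposes a positive lower bound for $T>\pi$. In static spacetimes, $\bar a$ also fixes the ratio of damping to oscillation of eikonal quasinormal modes~\cite{Cardoso,Stefanov}. Whether the half-orbit threshold appears in the ringdown of periodic backgrounds is left for future work.

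\begin{thebibliography}{99}
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{Johnson} M. D. Johnson \textit{et al.}, Sci. Adv. \textbf{6}, eaaz1310 (2020).
\bibitem{Darwin} C. Darwin, Proc. R. Soc. A \textbf{249}, 180 (1959).
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002).
\bibitem{Tsukamoto} N. Tsukamoto, Phys. Rev. D \textbf{95}, 064035 (2017).
\bibitem{Igata} T. Igata, Deflection angle in the strong deflection limit: A perspective from local geometrical invariants and matter distributions, arXiv:2503.02320.
\bibitem{IgataStatic} T. Igata, arXiv:2504.07906.
\bibitem{IgataStationary} T. Igata, arXiv:2505.01848.
\bibitem{IgataTakamori} T. Igata and Y. Takamori, arXiv:2603.09946.
\bibitem{IST} T. Igata, T. Sasaki, and N. Tsukamoto, arXiv:2603.08778.
\bibitem{Gallo} E. Gallo and T. M\"adler, arXiv:2412.10328.
\bibitem{Anagha} Anagha V., C. Fairoos, and T. K. Safir, arXiv:2608.18436.
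\bibitem{Walia} R. Kumar Walia, B. Georgiev, and C.-k. Chan, Universal bounds on black hole observables imposed by energy conditions, arXiv:2607.11840.
\bibitem{Claudel} C.-M. Claudel, K. S. Virbhadra, and G. F. R. Ellis, J. Math. Phys. \textbf{42}, 818 (2001).
\bibitem{Mishra} A. K. Mishra, S. Chakraborty, and S. Sarkar, Phys. Rev. D \textbf{99}, 104080 (2019).
\bibitem{Solanki} J. Solanki and V. Perlick, Phys. Rev. D \textbf{105}, 064056 (2022).
\bibitem{Koga} Y. Koga, N. Asaka, M. Kimura, and K. Okabayashi, arXiv:2202.00201.
\bibitem{Capuano} L. Capuano, L. Santoni, and E. Barausse, arXiv:2407.06009.
\bibitem{Yoo} C.-M. Yoo, M. Kimura, A. Ishibashi, and R. Ohashi, arXiv:2510.25062.
\bibitem{KogaHarada} Y. Koga and T. Harada, Stability of null orbits on photon spheres and photon surfaces, arXiv:1907.07336.
\bibitem{Diaz} D. D\'iaz-Guerra, \'A. Rinc\'on, and D. Rubiera-Garcia, Photon spheres in dynamical spacetimes, arXiv:2606.01916.
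\bibitem{Pinney} E. Pinney, Proc. Am. Math. Soc. \textbf{1}, 681 (1950).
\bibitem{CL} E. A. Coddington and N. Levinson, \textit{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~3, Sec.~8.
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{FM} A. Freire and R. Ma\~n\'e, Invent. Math. \textbf{69}, 375 (1982).
\bibitem{NiZhu} Y. Ni and M. Zhu, One dimensional conformal metric flows, arXiv:math/0611319, Appendix, Theorems A and B.
\bibitem{Tabachnikov} S. Tabachnikov, Variations on R. Schwartz's inequality for the Schwarzian derivative, arXiv:1006.1339.
\bibitem{GM} G. W. Gibbons and K. Maeda, Nucl. Phys. B \textbf{298}, 741 (1988).
\bibitem{GHS} D. Garfinkle, G. T. Horowitz, and A. Strominger, Phys. Rev. D \textbf{43}, 3140 (1991).
\bibitem{Cardoso} V. Cardoso, A. S. Miranda, E. Berti, H. Witek, and V. T. Zanchin, Phys. Rev. D \textbf{79}, 064016 (2009).
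\bibitem{Stefanov} I. Zh. Stefanov, S. S. Yazadjiev, and G. G. Gyulchev, Phys. Rev. Lett. \textbf{104}, 251103 (2010).
\end{thebibliography}

\end{document}
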